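\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\title[The exact profile for small sets]{Sharp isoperimetric inequalities on the Hamming cube: The exact profile for small sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The isoperimetric profile of the Hamming cube at the critical exponent $\beta=\frac12$ is determined exactly for most small measures, and up to a power-saving error for all small measures. Its value was previously known only at powers of two, by a theorem of Durcik, Ivanisvili, Roos and Xie. At the measures where it is determined, the profile is a weighted Takagi function and the only extremizers are lexicographic initial segments. The same is proved for every $\beta\in[\frac12,1)$. It is also shown that at the critical exponent some measures must be excluded.
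\end{abstract}

\maketitle

\section{Introduction}
Given $A\subset\{0,1\}^n$, let $h_A(v)$ count the neighbors of $v\in A$ that lie outside $A$, and put $h_A=0$ off $A$. The expectation $\E$ and the measure $|A|$ refer to the uniform distribution. For dyadic rationals $x$ define the isoperimetric profile
\[\mathcal B_\beta(x)=\inf\{\E h_A^\beta\,:\,n\ge1,\ A\subset\{0,1\}^n,\ |A|=x\}.\]
An \emph{initial segment} is a set of the form $\{v:\sum_i v_i2^{-i}<x\}$. Let $z_j(x)$ be the number of zeros among the first $j$ binary digits of $x\in[0,1]$, let $d_j(x)=\operatorname{dist}(x,2^{-j}\mathbb Z)$, and set
\begin{equation}\label{eqn:Tdef}
T_\beta(x)=\sum_{j\ge0}\big((z_j(x)+1)^\beta-z_j(x)^\beta\big)\,d_j(x).
\end{equation}
This is the value of $\E h_A^\beta$ on an initial segment of measure $x$. A binary word $w_1\dots w_N$ whose first $1$ is in position $k$ will be called \emph{$\eta$-regular} if
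\[\Big|\sum_{i=k+1}^j(-1)^{w_i}\Big|\le\eta j\qquad\text{for all }k<j\le N.\]
In this case we also call the number $\sum_i w_i2^{-i}$ $\eta$-regular.

\begin{thm}\label{thm:main}
There is an absolute constant $\eta>0$ such that the following holds for all $\beta\in[\frac12,1)$, all $n$, and all $A\subset\{0,1\}^n$ with $0<|A|\le\frac12$. If $|A|$ is $\eta$-regular, then
\begin{equation}\label{eqn:main}
\E h_A^\beta\ge T_\beta(|A|),
\end{equation}
with equality if and only if $A$ is an initial segment up to an automorphism of the cube. Whether or not $|A|$ is $\eta$-regular,
\begin{equation}\label{eqn:mainall}
\E h_A^\beta\ge T_\beta(|A|)-2|A|^{1+\eta}.
\end{equation}
\end{thm}

Every power of two is $\eta$-regular. So is every word with $N\le(1+\eta)k$, and so are most words of any given length when $k$ is large. The hypothesis cannot be dropped, and the error in \eqref{eqn:mainall} has the right form:

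\begin{prop}\label{prop:failure}
There is a constant $C$ such that if $k\ge1$, $N\ge Ck$ and $x=2^{-k}-2^{-N}$, then $\mathcal B_{1/2}(x)\le T_{1/2}(x)-2^{-N}$.
\end{prop}

For $\beta=1$, initial segments are optimal at every measure by the theorem of Harper, Lindsey, Bernstein and Hart \cite{Har64,Lin64,Ber67,Hart76}, and $\mathcal B_1=T_1$ is Takagi's function (see \cite{AK11}). For $\beta<\frac12$ the profile vanishes. Dimension-free bounds at $\beta=\frac12$ go back to Talagrand \cite{Tal93} and Bobkov--G\"otze \cite{BG99}. After work of Kahn--Park \cite{KP20}, Beltran--Ivanisvili--Madrid \cite{BIM23} and Durcik--Ivanisvili--Roos \cite{DIR24} on larger exponents, Durcik, Ivanisvili, Roos and Xie \cite[Thm.~1.1]{DIRX26} proved
\begin{equation}\label{eqn:dirx}
\E\sqrt{h_A}\ge|A|\sqrt{\log_2(1/|A|)}\qquad\text{for }|A|\le\tfrac12.
\end{equation}
This determines $\mathcal B_\beta(2^{-k})$ for $\beta\ge\frac12$. To our knowledge, \eqref{eqn:dirx} is the best earlier bound for $|A|\le\frac14$, and for $\frac12\le\beta<1$ no other value of $\mathcal B_\beta$ on $(0,\frac12]$ was known. The lack of a description of the extremizers is pointed out in \cite[\S1.1]{DIR24}.

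Theorem \ref{thm:main} replaces the right side of \eqref{eqn:dirx} by the true minimum. For instance, for all large $k$,
\[\mathcal B_{1/2}(3\cdot2^{-k-1})=2^{-k-1}\big(2\sqrt k+\sqrt{k-1}\big).\]
The inequality behind the theorem is strictly stronger than \eqref{eqn:dirx} at every sufficiently small measure other than a power of two (Remark \ref{rem:strict}). Our $\eta$ is small and we do not compute it, so the new values of the profile occur below an absolute constant. Above that constant the theorem adds to \eqref{eqn:dirx} only the uniqueness of subcubes.

The proof is an induction on the binary digits of $|A|$. We first show that an extremizer nearly lies in a half-cube or nearly contains one, and then that it does so exactly. This two-step scheme, including the use of a second coordinate near powers of two, is modeled on the work of Ellis, Keller and Lifshitz \cite{EKL18} for $\beta=1$. We also use their stability theorem and \eqref{eqn:dirx} itself. No further computer assistance is needed.

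\subsection*{Applications}
The first consequence is that the isoperimetric problem is solved for most small cardinalities, uniformly in the dimension.

\begin{cor}\label{cor:most}
Let $\beta\in[\frac12,1)$ and $n\ge k\ge2$. For all but a proportion $O(e^{-\eta^2k/2})$ of the integers $m\in[2^{n-k},2^{n-k+1})$, the initial segment with $m$ elements is, up to automorphisms, the unique minimizer of $\E h_A^\beta$ among $m$-element subsets of $\{0,1\}^n$.
\end{cor}

The bound \eqref{eqn:dirx} has an oscillating relative error of order $1/\log(1/x)$. We identify this term: it is governed by the edge-isoperimetric profile.

\begin{cor}\label{cor:second}
As $x\to0+$,
\[\mathcal B_{1/2}(x)=\big(1+O(\log^{-2}(1/x))\big)\sqrt{x\,\mathcal B_1(x)}.\]
\end{cor}

Finally, computations in \cite{DIR24} suggest that $\mathcal B_\beta$ is nowhere differentiable for $\beta\in(\frac12,1)$. We confirm this in part.

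\begin{cor}\label{cor:nondiff}
Let $\beta\in[\frac12,1)$. There is a subset of $[0,1]$ with Lebesgue density one at the origin on which no extension of $\mathcal B_\beta$ to $[0,1]$ has a finite derivative.
\end{cor}

\section{Preliminaries}\label{sec:prelim}

\subsection{Reduction to shifted functionals and compressed sets}
For real $t\ge0$ let
\[\psi_t(h)=\sqrt{t+h}-\sqrt t,\qquad s_t=\psi_t(1),\]
\[P_t(A)=\E\psi_t(h_A),\qquad F_t(x)=\sum_{j\ge0}s_{t+z_j(x)}d_j(x).\]
Note that $\psi_t$ decreases in $t$ and $\psi_t(h+1)=s_t+\psi_{t+1}(h)$. The exponent $\beta=\frac12$ corresponds to $t=0$. For $\frac12<\beta<1$, scaling gives
\begin{equation}\label{eqn:subord}
h^\beta=C_\beta\int_0^\infty\psi_t(h)\,t^{\beta-3/2}\,dt .
\end{equation}
This integral turns $P_t(A)$ into $\E h_A^\beta$. It also turns $F_t$ termwise into $T_\beta$, because $s_{t+z}=\psi_t(z+1)-\psi_t(z)$. By \eqref{eqn:dirx} and Minkowski's inequality,
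\begin{equation}\label{eqn:dirxt}
P_t(A)\ge|A|\,\psi_t(\log_2(1/|A|))\qquad\text{for }|A|\le\tfrac12,\ t\ge0.
\end{equation}

For a word $w$ let $A_w$ be the section of $A$ obtained by fixing the first coordinates to be $w$. Sections are measured in their own cube. Put $u=u(A)=\frac12(|A_0|-|A_1|)$, with $u=0$ if $n=0$. Suppose $A_1\subset A_0$ and let $\xi=\mathbf 1_{A_0\setminus A_1}$. Then $\E\xi=2u$ and
\begin{equation}\label{eqn:split}
2P_t(A)=\E\psi_t(h_{A_0}+\xi)+P_t(A_1).
\end{equation}
Since $\psi_t(h+\xi)\ge s_t\xi+\psi_{t+1}(h)$, we get
\begin{equation}\label{eqn:R1}
P_t(A)\ge s_tu+\tfrac12P_{t+1}(A_0)+\tfrac12P_t(A_1),
\end{equation}
with equality if $|A_1|=0$ or $|A_0|=1$. By induction, initial segments satisfy $P_t(A)=F_t(|A|)$. Hence they satisfy $\E h_A^\beta=T_\beta(|A|)$ for $\frac12\le\beta\le1$ (for $\beta=1$ divide by $s_t$ and let $t\to\infty$).

We need one more recursion. For $t\ge1$ and $\omega\in[0,1]$,
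\begin{equation}\label{eqn:R2}
P_t(A)\ge(2\omega-\omega^2)s_tu+\tfrac12\big(1-\tfrac{\omega^2}{2t}\big)P_t(A_0)+\tfrac12P_t(A_1).
\end{equation}
Indeed, $\sqrt t\,s_t$ increases to $\frac12$, so with $\rho=\sqrt{1+h/t}$,
\[\psi_t(h+1)-\big(1-\tfrac{\omega^2}{2t}\big)\psi_t(h)\ge s_t\big(\rho^{-1}+\omega^2(\rho-1)\big)\ge s_t(2\omega-\omega^2).\]

Call $A$ \emph{compressed} if it is closed under changing a $1$ to a $0$ and under exchanging a $1$ with a later $0$. The next lemma is a standard shifting argument.

\begin{lemma}\label{lem:compress}
For every $A$ there is a compressed $A^*$ with $|A^*|=|A|$ and $P_t(A^*)\le P_t(A)$ for all $t\ge0$. If equality holds for some $t$, then $\E h_{A^*}=\E h_A$.
\end{lemma}

\begin{proof}
Let $\phi$ flip one coordinate or transpose two. Let $H$ be the set of $v$ that precede $\phi(v)$ lexicographically. Modify $A$ by moving $\phi(v)$ to $v$ whenever $v\in H\setminus A$ and $\phi(v)\in A$. This does not change $h_A$ at fixed points of $\phi$.

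Let $v\in H$. Each neighbor $v'\ne\phi(v)$ of $v$ lies in $H$ or is fixed by $\phi$. Let $e$, $f$, $g$ count those $v'$ for which, respectively, both of $v',\phi(v')$, only $v'$, or only $\phi(v')$ lie outside $A$. If $v,\phi(v)\in A$, the values of $h_A$ at these points change from $(e+f,e+g)$ to $(e,e+f+g)$. If just one of them is in $A$, its value drops by $f$ or by $g$. As $\psi_t$ is strictly increasing and strictly concave, $P_t$ does not increase, and it stays the same only if the values of $h_A$ are permuted. Points only move to earlier positions, so repeating these modifications leads to a compressed set.
\end{proof}

Fixing coordinates preserves compressedness. So does appending a dummy last coordinate, and we do this without comment when $n$ needs to be large. For compressed $A$ we have $A_{11}\subset A_{10}\subset A_{01}\subset A_{00}$. The numbers $u_i=\E(-1)^{v_i}\mathbf 1_A(v)$ satisfy $u=u_1\ge u_2\ge\dots\ge0$ and $\sum_iu_i=\E h_A$. In particular,
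\begin{equation}\label{eqn:shift}
\tfrac12\big(u(A_0)+u(A_1)\big)\le u(A).
\end{equation}

The stability theorem \cite[Thm.~1.5]{EKL18} reads as follows. There is an absolute constant $C$ such that for every $A$ some automorphic image $S$ of the initial segment of measure $|A|$ satisfies
\begin{equation}\label{eqn:ekl}
|A\triangle S|\le C\big(\E h_A-T_1(|A|)\big).
\end{equation}

\subsection{Properties of the tent functions}
From $d_j+d_{j+1}\le2^{-j-1}$ we get the first of the following bounds. The second follows from it with $i=\lfloor\log_2(1/x)\rfloor$ and $d_j(x)\le x$:
\begin{equation}\label{eqn:takagi}
\sum_{j\ge i}d_j\le\tfrac23\,2^{-i},\qquad T_1(x)\le x\big(\log_2(1/x)+1\big).
\end{equation}

Fix a word $w$ of length $N\ge0$. Let $I_j$ be the closed dyadic interval with digits $w_1\dots w_j$ and let $z_j$ be the number of zeros among these digits. Define the tents $\tau_j=d_j\mathbf 1_{I_j}$ and
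\[R_{t,w}=\sum_{j<N}s_{t+z_j}\tau_j.\]
Then $R_{t,w}\le F_t$ on $[0,1]$, and on $I_N$ it is the sum of the first $N$ terms of $F_t$. Call the pair $(t,w)$ \emph{$\eps$-good} if
\[\Big|\sum_{l=i+1}^j(-1)^{w_l}\Big|\le\eps(t+z_j)\qquad\text{for all }0\le i\le j\le N.\]
This property is inherited by $(t+z_1,w_2\dots w_N)$.

\begin{lemma}\label{lem:crude}
If $(t,w)$ is $\eps$-good, $x,x'\in[0,1]$ and $|x-x'|=\alpha=2^{-a}$, then
\[|R_{t,w}(x)-R_{t,w}(x')|\le\alpha\big(\eps\sqrt{t+a}+2s_t\big).\]
\end{lemma}

\begin{proof}
The terms with $j>a$ have sum in $[0,s_t\alpha]$. At a non-dyadic point, the other terms have total slope $\sum_{j<d}(-1)^{w_{j+1}}s_{t+z_j}\pm s_{t+z_d}$ for some $d\le a$. With $S_j=\sum_{l\le j}(-1)^{w_l}$, the sum over $j<d$ equals
\[S_ds_{t+z_d}+\sum_{j=1}^dS_j(s_{t+z_{j-1}}-s_{t+z_j}).\]
Insert $|S_j|\le\eps(t+z_j)$ and sum by parts again. This bounds its absolute value by $\eps(ts_t+\psi_t(z_d))\le\eps\sqrt{t+a}$.
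\end{proof}

\begin{lemma}\label{lem:fine}
Let $\Lambda=\sum_{j<J}\tau_j$ for any word and any $J\le N$. Let $y=2^{-r}+\zeta$, where $r\ge1$ is an integer and $0<\zeta\le2^{-r}$. If $\alpha=2^{-a}$ satisfies $1.49\,\alpha\le\zeta$ and $\alpha\le y/100$, then
\[\Lambda(y)-\Lambda(y-\alpha)\le\alpha(a-2.05).\]
\end{lemma}

\begin{proof}
Discarding the tents that vanish at $y$ can only increase the left side. So assume $y$ is interior to $I_j$ for all $j<J$. Each tent contributes at most $\alpha$, which settles the case $J<r$ since $a\ge r+5$. If $J\ge r$, then $\tau_{r-1}$ contributes $-\alpha$.

Choose $l>r$ with $2^{-l}<\zeta\le2^{1-l}$ and put $\rho=2^{-l}/\alpha\ge0.745$. Then $l=a-\log_2\rho\le a+0.43$. If $J<l$, the total is at most $(l-3)\alpha$ and we are done.

Let $J\ge l$. The midpoint of $I_{l-1}$ is $2^{-r}+2^{-l}$. Let $\nu\alpha$ be the length of the part of $[y-\alpha,y]$ to its right, so that $1.49-\rho\le\nu\le1$. The tent $\tau_{l-1}$ contributes $(1-2\nu)\alpha$, and each later tent contributes at most $\nu\alpha$. Using \eqref{eqn:takagi} for the tents with $j\ge l+i$, we obtain for every integer $i\ge0$
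\[\frac{\Lambda(y)-\Lambda(y-\alpha)}{\alpha}-(a-2)\le(i-2)\nu+\tfrac23\,2^{-i}\rho-\log_2\rho.\]
For $\rho\in[0.745,1.25]$ take $i=1$. The right side is at most the convex function $\frac43\rho-1.49-\log_2\rho$, which is below $-0.07$ at both endpoints. For $\rho\in[1.25,4]$ take $i=2$. The convex function $\frac16\rho-\log_2\rho$ is below $-0.11$ at both endpoints. For $\rho\ge4$, the choice $i=\lfloor\log_2\rho\rfloor$ gives at most $-\frac23$.
\end{proof}

\subsection{Properties of compressed sets}\label{sec:types}
We treat small sets and sets with small complement in parallel, using the following notation.
\[
\begin{array}{c|cccc}
 & y & \lambda_t(b) & (A^+,t^+) & (A^-,t^-)\\ \hline
\text{type }0 & |A| & \psi_t(b) & (A_0,t+1) & (A_1,t)\\
\text{type }1 & 1-|A| & s_tb & (A_1,t) & (A_0,t+1)
\end{array}
\]
In either type let
\[\alpha=\tfrac12(y-u),\qquad a=\log_2(1/\alpha),\qquad b=\log_2(1/y).\]
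A superscript $\pm$ denotes the corresponding quantity for $A^\pm$ in the same type. Thus $y^+=2(y-\alpha)$ and $y^-=2\alpha$. The function $\lambda_t$ is concave and increasing, and $\lambda_t(b+1)=s_t+\lambda_{t^+}(b)$.

For $y\in[2^{-r},2^{1-r}]$, the first $r$ terms of $F_t(|A|)$ form an affine function of $y$. It agrees with the concave function $y\lambda_t(\log_2(1/y))$ at both endpoints. Therefore
\begin{equation}\label{eqn:chord}
\sum_{j<r}s_{t+z_j(|A|)}d_j(|A|)\le y\lambda_t(b).
\end{equation}

From now on $c=10^{-3}$. In type $0$ and without the term $2c\alpha$, the next lemma follows from \cite[Lemma 2.2]{BIM23} by the induction of \cite{Tal93,Bob97,BG99}; see \cite[\S3]{DIR24}. The extra term comes from \eqref{eqn:shift}.

\begin{lemma}\label{lem:stab}
Let $A$ be compressed and $y>0$. Assume $t\ge1$ in type $0$, and $t\ge100$, $b\le ct$ in type $1$. Then
\[P_t(A)\ge(y+2c\alpha)\lambda_t(b).\]
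\end{lemma}

\begin{proof}
Fix $t$ and let $f(y)=\lambda_t(\log_2(1/y))$. In type $1$, replace $f$ on $[0,2^{-ct}]$ by its tangent line at $2^{-ct}$. In both types $f$ is convex and decreasing on $(0,1]$. Put $g=-yf'(y)$, $\theta=u/y\in[0,1]$ and $m=P_t(A)/y$. We prove for all $y>0$ that
\begin{equation}\label{eqn:stabind}
m\ge f(y)\big(1+c(1-\theta)\big).
\end{equation}
We use induction on $n$. If $n=0$, then $y=1$ and both sides vanish.

Let $q^\pm=\frac12(1\pm\theta)$ and $\Theta=\theta^2(1-\theta)$, and note $y^\pm=(1\pm\theta)y$. If $\theta=1$, terms involving $A^-$ are omitted. By \eqref{eqn:shift}, $q^+\theta^++q^-\theta^-\le\theta$. Increasing $\theta^\pm$ within $[0,1]$ weakens the induction hypothesis, so we may assume equality. Then $\pi^\pm=q^\pm(1-\theta^\pm)$ satisfy $\pi^++\pi^-=1-\theta$ and
\[\pi^+-\pi^-\le\min(1-\theta,2\theta)\le3\theta(1-\theta).\]
Bounding $f$ by its tangent line at $y$ gives
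\begin{equation}\label{eqn:potential}
\pi^+f(y^+)+\pi^-f(y^-)\ge(1-\theta)f(y)-3\Theta g.
\end{equation}

\noindent\emph{Type $0$.} Here $g=(2\log2\,\sqrt{t+b})^{-1}$. The mean of $\xi$ over $A_0$ is $p=2\theta/(1+\theta)$. By Minkowski's inequality, the mean of $\sqrt{t+h_{A_0}+\xi}$ over $A_0$ is at least $((\sqrt t+m^+)^2+p^2)^{1/2}$. Now use \eqref{eqn:split}, the induction hypothesis and the convexity of $X\mapsto\sqrt{X^2+p^2}$ to get
\[m\ge q^+f(2^{-p^2}y^+)+q^-f(y^-)+c\big(\mu\pi^+f(y^+)+\pi^-f(y^-)\big),\]
where $\mu=1-p^2/(2(t+b^+))$. Since $t+b\le2(t+b^+)$,
\[(1-\mu)\pi^+f(y^+)\le2\Theta/\sqrt{t+b^+}\le4\Theta g.\]
The tangent line at $y$ also gives
\begin{equation}\label{eqn:twopt}
\begin{split}
q^+f(2^{-p^2}y^+)+q^-f(y^-)-f(y)&\ge\tfrac12(1+\theta)^2\big(1-\tfrac12p^2-2^{-p^2}\big)g\\
&\ge\tfrac1{40}\Theta g.
\end{split}
\end{equation}
Here we used $p^2(1-p^2)\ge\Theta/2$ and $1-\frac z2-2^{-z}\ge\frac1{10}z(1-z)$ on $[0,1]$, which holds because $(2^{-z})''\ge\frac15$ there. As $7c<\frac1{40}$, \eqref{eqn:stabind} follows.\\

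\noindent\emph{Type $1$.} Here $g\le s_t/\log2$ and $f\le s_t(ct+2)$. By \eqref{eqn:R2} with $\omega=\theta$,
\[m\ge s_t(2\theta^2-\theta^3)+q^+m^++q^-\big(1-\tfrac{\theta^2}{2t}\big)m^-.\]
Insert the induction hypothesis. The factor $1-\frac{\theta^2}{2t}$ costs at most $(\frac c2+\frac1t)s_t\Theta$, and \eqref{eqn:potential} costs at most $5cs_t\Theta$. Together this is at most $0.02\,s_t\Theta$. By Jensen's inequality,
\[q^+f(y^+)+q^-f(y^-)\ge f((1+\theta^2)y)\ge f(y)-s_t\log_2(1+\theta^2).\]
The function $z+0.45z(1-z)-\log_2(1+z)$ vanishes at $0$ and $1$, has positive slope at $0$, and is first convex and then concave. So it is non-negative on $[0,1]$. Hence $2\theta^2-\theta^3-\log_2(1+\theta^2)\ge0.1\,\Theta$, which proves \eqref{eqn:stabind}.
\end{proof}

\begin{lemma}\label{lem:var}
If $K\ge1$, $t\ge K^2$ and $A$ is compressed, then
\[P_t(A)/s_t\ge K|A|(1-|A|)-K^2u(A).\]
\end{lemma}

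\begin{proof}
Use induction on $n$. The claim is trivial if $n=0$ or $u\ge1/(4K)$. Otherwise apply \eqref{eqn:R2} with $\omega=2Ku$. The average of $|A_i|(1-|A_i|)$ over $i=0,1$ is $|A|(1-|A|)-u^2$, and the claimed lower bound never exceeds $K/4$. With \eqref{eqn:shift} this gives
\[P_t(A)/s_t\ge2Ku^2-\tfrac{K^3u^2}{4t}+K\big(|A|(1-|A|)-u^2\big)-K^2u,\]
which suffices.
\end{proof}

\begin{lemma}\label{lem:coarse}
For every $\delta>0$ the following holds for all large $t$. If $A$ is compressed, $2^{-ct}\le y\le\frac12$ and $P_t(A)\le F_t(|A|)$, then $\alpha\le\delta y$.
\end{lemma}

\begin{proof}
We have $F_t(|A|)\le y\lambda_t(T_1(y)/y)$. In type $0$ this is Jensen's inequality on an initial segment, and in type $1$ it follows from $F_t\le s_tT_1$. By \eqref{eqn:takagi} and concavity, $P_t(A)\le(1+1/b)\,y\lambda_t(b)$. Lemma \ref{lem:stab} then gives $\alpha\le y/(2cb)$. This proves the claim unless $y$ is bounded below in terms of $\delta$. It therefore suffices to show $\alpha=o(1)$ as $t\to\infty$, uniformly in $A$.

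Let $K=\lfloor t^{1/4}\rfloor$ and $J=K^2$. Let $A^v\subset\{0,1\}^J$ be obtained by fixing the last $n-J$ coordinates to be $v$. Since $\psi_t(h)\ge s_{t+J}h$ for integers $0\le h\le J$,
\begin{equation}\label{eqn:fibers}
\E_v\E h_{A^v}=u_1+\dots+u_J\le P_t(A)/s_{t+J}\le T_1(|A|)+o(1).
\end{equation}
In particular $u_{J+1}\le1/J$. Now average Lemma \ref{lem:var} over the sections $A_w$ with $w\in\{0,1\}^J$. We have $\E_wu(A_w)=u_{J+1}$ and $\E_wP_t(A_w)\le P_t(A)\le s_t$. Since $|A^v|=\E_w\mathbf 1_{A_w}(v)$, Jensen's inequality gives
\begin{equation}\label{eqn:variance}
\operatorname{Var}_v|A^v|\le\E_w|A_w|(1-|A_w|)\le2/K.
\end{equation}

An automorphic image $S$ of an initial segment has a coordinate $i$ with $|u_i(S)|=d_0(|S|)$. As $A^v$ is compressed, \eqref{eqn:ekl} implies
\[d_0(|A^v|)-u(A^v)\le C\big(\E h_{A^v}-T_1(|A^v|)\big).\]
Average over $v$, and use \eqref{eqn:fibers}, \eqref{eqn:variance} and the uniform continuity of $d_0$ and $T_1$. We get $2\alpha=d_0(|A|)-u(A)=o(1)$.
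\end{proof}

\section{Proof of the inequality for large shifts}\label{sec:large}

\begin{prop}\label{prop:large}
There are absolute constants $\eps\in(0,1)$ and $t_0$ with the following property. If $t\ge t_0$ and $(t,w)$ is $\eps$-good, then every compressed $A$ satisfies
\[P_t(A)\ge R_{t,w}(|A|),\]
with equality only if $A$ is an initial segment.
\end{prop}

We use induction on the length $N$ of $w$. For $N=0$ the claim holds because $P_t$ vanishes only on the empty set and the whole cube. Let $N\ge1$ and $0<|A|<1$, and choose the type in \S\ref{sec:types} so that $y\le\frac12$. Write $R(x)=R_{t,w}(x)$ in type $0$ and $R(x)=R_{t,w}(1-x)$ in type $1$. On $[0,\frac12]$,
\[R(x)=s_tx+\tfrac12R^+(2x),\]
where $R^+$ is either zero or the corresponding function for the $\eps$-good pair $(t^+,w_2\dots w_N)$. Thus \eqref{eqn:R1} and the induction hypothesis for $A^+$ give
\begin{equation}\label{eqn:step}
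P_t(A)\ge R(y-\alpha)+\tfrac12P_{t^-}(A^-)-s_t\alpha.
\end{equation}
If $\alpha=0$, this is the desired inequality. Equality then forces $A^+$, and hence $A$, to be an initial segment. So we assume
\begin{equation}\label{eqn:contra}
\alpha>0,\qquad P_t(A)\le R(y),
\end{equation}
and derive a contradiction in three cases. Put $\sigma=10^{-4}$. The constant $\eps$ is fixed in Case I, a small absolute constant $\delta\le\frac1{100}$ is fixed in Case III, and $t_0$ is chosen last.

\subsection{\texorpdfstring{Case I: $a>\sigma t$}{Case I}}
Apply Lemma \ref{lem:stab} to $A^-$ with the larger shift $t^*=(t+a)/c$:
\[\tfrac12P_{t^-}(A^-)\ge\tfrac12P_{t^*}(A^-)\ge\alpha\lambda_{t^*}(a-1)\ge\frac{\alpha(a-1)}{2\sqrt{t^*+a}}\ge c_1\alpha\sqrt{t+a}.\]
Here $c_1\in(0,1)$ is absolute. Let $\eps=c_1/2$. By \eqref{eqn:step} and Lemma \ref{lem:crude},
\[P_t(A)-R(y)\ge\alpha\big(\eps\sqrt{t+a}-3s_t\big)>0.\]

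\subsection{\texorpdfstring{Estimates for $a\le\sigma t$}{Estimates for the remaining cases}}
In the remaining cases $b\le a\le\sigma t$. Since $R(y)\le F_t(|A|)$, Lemma \ref{lem:coarse} gives $\alpha\le\delta y$. For large $t$,
\begin{equation}\label{eqn:flat}
\lambda_t'(h),\ s_{t+h}\in[(1-\sigma)s_t,(1+\sigma)s_t]\qquad\text{for }0\le h\le2\sigma t.
\end{equation}
Moreover $\lambda_{t^-}(a-1)\ge\lambda_t(a)-(1+\sigma)s_t$. This follows from concavity in type $0$ and from $s_{t+1}\ge(1-\frac1{2t})s_t$ in type $1$. By Lemma \ref{lem:stab},
\begin{equation}\label{eqn:minor}
\tfrac12P_{t^-}(A^-)-s_t\alpha\ge\alpha\big(\lambda_t(a)-(2+\sigma)s_t\big).
\end{equation}
Write $y=2^{-r}+\zeta$ with $r\ge2$ and $0<\zeta\le2^{-r}$.

\subsection{\texorpdfstring{Case II: $a\le\sigma t$ and $\zeta\ge1.49\,\alpha$}{Case II}}
Let $J=\min(N,\lceil a\rceil+10)$. The terms of $R$ with $j\ge J$ have sum in $[0,2^{-10}s_t\alpha]$. Let $\Lambda$ be the unweighted sum of the other tents of $R$. In type $1$ these are the tents of the complementary word, so Lemma \ref{lem:fine} applies to $\Lambda$ in both types.

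At a non-dyadic point, suppose $p$ of these tents have slope $1$ and $q$ have slope $-1$. The weights in the first group add up to at most $\lambda_t(p)$. Indeed, in type $0$ they are $s_t,\dots,s_{t+p-1}$, and in type $1$ each is at most $s_t$. Each weight in the second group is at least $(1-\sigma)s_t$. By \eqref{eqn:flat} and $p\le a+11$, the total weighted slope is at most
\[\lambda_t(a)+(1-\sigma)s_t(p-q-a)+22\sigma s_t.\]
Since $p-q=\Lambda'$, integrating over $[y-\alpha,y]$ and using Lemma \ref{lem:fine} yields
\begin{align*}
R(y)-R(y-\alpha)&\le\alpha\big(\lambda_t(a)-(2.05(1-\sigma)-22\sigma-2^{-10})s_t\big)\\
&\le\alpha\big(\lambda_t(a)-2.04\,s_t\big).
\end{align*}
Together with \eqref{eqn:step} and \eqref{eqn:minor}, this contradicts \eqref{eqn:contra}.

\subsection{\texorpdfstring{Case III: $a\le\sigma t$ and $\zeta<1.49\,\alpha$}{Case III}}
Here $y$ is close to a power of two, and we estimate the deficit
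\[D_t(A)=P_t(A)-y\lambda_t(b)\]
from both sides. Let $\ell=a-b\ge\log_2(1/\delta)$. By \eqref{eqn:contra}, \eqref{eqn:chord} and \eqref{eqn:takagi},
\begin{equation}\label{eqn:Dupper}
D_t(A)\le s_t2^{-r}T_1(2^r\zeta)\le s_t\zeta\big(\log_2(y/\zeta)+1\big)\le1.49\,s_t\alpha(\ell+1).
\end{equation}
For the lower bound, note that $s_t+\lambda_{t^+}(b^+)=\lambda_t(b^++1)\ge\lambda_t(b)$. Hence \eqref{eqn:R1}, \eqref{eqn:minor} and \eqref{eqn:flat} give
\begin{equation}\label{eqn:Dlower}
D_t(A)\ge\tfrac12D_{t^+}(A^+)+s_t\alpha\big((1-\sigma)\ell-3\big).
\end{equation}
This inequality holds for every compressed set with $a\le\sigma t$, and both deficits in it are non-negative by Lemma \ref{lem:stab}.

We claim that if $\delta$ is small, then
\begin{equation}\label{eqn:Dplus}
D_{t^+}(A^+)\ge0.999\,s_t\alpha\ell.
\end{equation}
The inclusions $A_{11}\subset A_{10}\subset A_{01}\subset A_{00}$ imply $\alpha^+\ge\alpha$ in both types. If $\alpha^+\le\ell^2\alpha$, then $\ell^+\ge\ell-2\log_2\ell$, and \eqref{eqn:Dplus} follows by applying \eqref{eqn:Dlower} to $A^+$. Suppose instead that $\alpha^+>\ell^2\alpha$. Since $y\le\frac14+1.49\,\delta y$, we have $b^+\ge\frac12$. Lemma \ref{lem:stab} gives
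\[D_{t^+}(A^+)\ge2c\alpha^+\lambda_{t^+}(\tfrac12)\ge c\,s_{t^+}\alpha\ell^2,\]
and \eqref{eqn:Dplus} follows again.

By \eqref{eqn:Dlower} and \eqref{eqn:Dplus}, $D_t(A)\ge s_t\alpha(1.499\,\ell-3)$. For small $\delta$ this contradicts \eqref{eqn:Dupper}. The proof of Proposition \ref{prop:large} is complete.

\section{Proof of the main theorem}\label{sec:main}
A set contained in a subcube of codimension $r$ has its shift increased by $r$. In this section we show that the leading zeros of $|A|$ supply the large shift required in \S\ref{sec:large}.

\begin{prop}\label{prop:small}
There are absolute constants $\eta>0$ and $k_0$ with the following property. Let $w$ be an $\eta$-regular word whose first $1$ is in position $k\ge k_0$, and let $t\ge0$. Then every compressed $A$ with $x=|A|\in[2^{-k},2^{1-k}]$ satisfies $P_t(A)\ge R_{t,w}(x)$, with equality only if $A$ is an initial segment.
\end{prop}

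Keep $\eps$ from Proposition \ref{prop:large}. We will choose a new small constant $\delta$, then $\eta\le\eps/12$, and finally $k_0$. The constants $c_2,c_3,C_1$ and those implicit in $O(\cdot)$ depend only on $\eps$.

\subsection{Removing the leading zeros}
For $0\le r\le k-1$ let $w^r$ be $w$ with its first $r$ zeros deleted. Regularity gives $z_j\ge j/3$ for $j\ge k$. Hence $|\sum_{l=i+1}^j(-1)^{w_l}|\le k-r+6\eta z_j$ for $r\le i\le j\le N$. If $t+r>0$, it follows that
\begin{equation}\label{eqn:good}
(t+r,w^r)\text{ is }\big(\tfrac{k-r}{t+r}+6\eta\big)\text{-good.}
\end{equation}
If $t\ge2k/\eps$, take $r=0$ and apply Proposition \ref{prop:large}. From now on $t<2k/\eps$.

Put $\Phi_t(A)=P_t(A)+\sqrt t\,|A|$ and $V(y)=R_{t,w}(y)+\sqrt t\,y$. Then
\begin{equation}\label{eqn:Vscale}
V(y)=\sqrt{t+r}\,y+2^{-r}R_{t+r,w^r}(2^ry)\qquad\text{for }0\le y\le2^{-r}.
\end{equation}
Let $\alpha_j$ be the measure of the set of points of $A$ beginning with $0^{j-1}1$. Define $\gamma_j$ in the same way with $0^{j-1}11$. Let $m=\lfloor\eps k/10\rfloor$ and $\kappa=\eps\delta/20$.

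If some $r\in(k-2m,k-m]$ satisfies $\alpha_r\le\delta(\alpha_1+\dots+\alpha_r)$, fix such an $r$. Otherwise take $r=k-2m$, and note that then
\[\alpha_1+\dots+\alpha_r\le(1-\delta)^m2^{1-k}\le2^{-(1+\kappa)k}.\]
For the rest of this proof we write
\[\alpha=2^{-a}=\sum_{j=1}^r\alpha_j,\qquad\Gamma=\sum_{j=2}^r\gamma_j,\qquad M=\max_{j\le r}\alpha_j.\]
By the choice of $r$,
\begin{equation}\label{eqn:dichotomy}
a\ge(1+\kappa)k\qquad\text{or}\qquad\alpha_r\le\delta\alpha.
\end{equation}

Inequality \eqref{eqn:R1} says that $2\Phi_t(A)\ge\Phi_{t+1}(A_0)+\Phi_t(A_1)-s_t|A_1|$. Iterate it $r$ times. By \eqref{eqn:good}, Proposition \ref{prop:large} applies to $A_{0^r}$ and the pair $(t+r,w^r)$. With \eqref{eqn:Vscale} we get
\begin{equation}\label{eqn:iterate}
\Phi_t(A)\ge V(x-\alpha)+\sum_{j=1}^r\big(2^{-j}\Phi_{t+j-1}(A_{0^{j-1}1})-s_{t+j-1}\alpha_j\big).
\end{equation}
If $\alpha=0$, this proves the proposition, including the statement on equality. We now assume $\alpha>0$ and show $\Phi_t(A)>V(x)$.

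Let $j\le r$ with $\alpha_j>0$, and let $a_j=\log_2(1/\alpha_j)\ge k-1$. The section $A_{0^{j-1}1}$ has measure $2^{j-a_j}$, and $a_j-j\ge\frac{m-1}{k-1}a_j$. So $\psi_{t+j-1}(a_j-j)$ is at least a constant multiple of $\sqrt k$. For $j\ge2$, Lemma \ref{lem:stab} therefore gives
\[2^{-j}\Phi_{t+j-1}(A_{0^{j-1}1})\ge\alpha_j\sqrt{t+a_j-1}+2c_2\sqrt k\,\gamma_j\]
with $c_2\in(0,1)$. For $j=1$ the same holds without the last term, by \eqref{eqn:dirxt}.

Since $A$ is compressed, $\alpha_j\le\alpha_{j+1}+\gamma_j$ and $\alpha_1\le2\alpha_2$. Thus
\begin{equation}\label{eqn:monotone}
\max_{j\le i}\alpha_j\le2(\alpha_i+\Gamma)\qquad\text{for }2\le i\le r.
\end{equation}
Let $i_0=\lfloor c_2^2k/4\rfloor\le r/2$. Averaging \eqref{eqn:monotone} over $i_0<i\le r$ gives $\max_{j\le i_0}\alpha_j\le4\alpha/r+2\Gamma$. Consequently,
\[\sum_{j=1}^rs_{t+j-1}\alpha_j\le\sqrt{i_0}\max_{j\le i_0}\alpha_j+s_{i_0}\alpha\le c_2\sqrt k\,\Gamma+O(\alpha/\sqrt k).\]
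Inserting these bounds in \eqref{eqn:iterate}, we arrive at
\begin{equation}\label{eqn:lower}
\Phi_t(A)-V(x-\alpha)\ge\alpha\sqrt{t+\log_2(1/M)}+c_2\sqrt k\,\Gamma-C_1\alpha/\sqrt k.
\end{equation}
It remains to compare this with $V(x)-V(x-\alpha)$. Note that $M\le\alpha$.

\subsubsection*{Case I: $a<(1+\kappa)k$}
The linear term of $V$ and the terms with $j\le a$ have total slope at most $\sqrt{t+a+1}$. Since $a\ge k-1$, the other terms have sum in $[0,s_{k-1}\alpha]$. So
\begin{equation}\label{eqn:upper}
V(x)-V(x-\alpha)\le\alpha\big(\sqrt{t+a}+2/\sqrt k\big).
\end{equation}
If $\Gamma\ge\delta\alpha$, the right side of \eqref{eqn:lower} exceeds that of \eqref{eqn:upper} for large $k$. If $\Gamma<\delta\alpha$, then \eqref{eqn:dichotomy} and \eqref{eqn:monotone} give $M\le4\delta\alpha$. As $t+a=O(k)$, for large $k$ we have
\[\sqrt{t+\log_2(1/M)}-\sqrt{t+a}\ge c_3\log_2\big(\tfrac1{4\delta}\big)/\sqrt k\]
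with $c_3>0$. Fix $\delta$ so that $c_3\log_2(\frac1{4\delta})>C_1+2$. Then again $\Phi_t(A)>V(x)$.

\subsubsection*{Case II: $a\ge(1+\kappa)k$}
By \eqref{eqn:good}, the pair $(t+k-1,w^{k-1})$ is $7\eta$-good for large $k$. Lemma \ref{lem:crude} and \eqref{eqn:Vscale}, with $k-1$ in place of $r$, give
\[V(x)-V(x-\alpha)\le\alpha\big(\sqrt{t+k}+7\eta\sqrt{t+a}+2/\sqrt k\big).\]
Since $t<2k/\eps$, we have $\sqrt{t+k}\le(1-\kappa\eps/8)\sqrt{t+a}$. Fix $\eta$ with $7\eta\le\kappa\eps/16$. By \eqref{eqn:lower},
\[\Phi_t(A)-V(x)\ge\alpha\big(\tfrac{\kappa\eps}{16}\sqrt k-(C_1+2)/\sqrt k\big)>0\]
for large $k$. This proves Proposition \ref{prop:small}.

\subsection{The inequalities}
Decrease $\eta$ so that $\eta<1/k_0$. This only restricts the class of words, so Proposition \ref{prop:small} remains true. Let $w$ be an $\eta$-regular word of length $N$, and suppose $|A|\le\frac12$ lies in its interval $I_N$. Then
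\begin{equation}\label{eqn:allt}
P_t(A)\ge R_{t,w}(|A|)\qquad\text{for all }t\ge0.
\end{equation}
For $k\ge k_0$ this follows from Lemma \ref{lem:compress} and Proposition \ref{prop:small}. For $k<k_0$, regularity forces $N=k$, and it follows from \eqref{eqn:dirxt} and \eqref{eqn:chord}. Let $T^N_\beta$ be the sum of the terms with $j<N$ in \eqref{eqn:Tdef}. Taking $t=0$ in \eqref{eqn:allt}, or integrating as in \eqref{eqn:subord}, we obtain
\begin{equation}\label{eqn:technical}
\E h_A^\beta\ge T_\beta^N(|A|).
\end{equation}
If $|A|$ is an endpoint of $I_N$, the right side equals $T_\beta(|A|)$. This proves \eqref{eqn:main}. For arbitrary $|A|$, the first $N=\lfloor(1+\eta)k\rfloor$ digits form an $\eta$-regular word, and $T_\beta-T^N_\beta\le2^{-N}\le2|A|^{1+\eta}$. This proves \eqref{eqn:mainall}.

\begin{rem}\label{rem:strict}
For large $k$ one may always take $N=k+1$ in \eqref{eqn:technical}. The function $T_{1/2}^{k+1}$ agrees with the concave function $L(x)=x\sqrt{\log_2(1/x)}$ at the endpoints of $[2^{-k},2^{1-k}]$. On the left half of this interval its slope is $\sqrt k-s_{k-1}>L'(2^{-k})$. On the right half its slope is $\sqrt{k-1}-2s_{k-1}<L'(2^{1-k})$. So it is strictly larger than $L$ in the interior.
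\end{rem}

\subsection{The case of equality}
Initial segments give equality in \eqref{eqn:main}. Conversely, suppose $A$ does. Then $P_t(A)=F_t(|A|)$ for $t=0$ if $\beta=\frac12$, and for some $t\ge1$ if $\beta>\frac12$. By Lemma \ref{lem:compress} and \eqref{eqn:allt}, the same equality holds for $A^*$, and $\E h_A=\E h_{A^*}$. If $A^*$ is an initial segment, then $\E h_A=T_1(|A|)$ and \eqref{eqn:ekl} finishes the proof. So we may assume that $A$ is compressed.

For $k\ge k_0$ we use Proposition \ref{prop:small}. Otherwise $|A|=2^{-k}$ and $P_t(A)=2^{-k}\psi_t(k)$. It suffices to show $A_1=\emptyset$, because then $A_0$ satisfies the same equality with $(k-1,t+1)$ and we can iterate. For $t\ge1$ this follows from Lemma \ref{lem:stab}.

Let $t=0$ and suppose $A_1\ne\emptyset$. Since $u\ge\E h_A/n>0$, we have $0<|A_1|<|A_0|$. If $k\ge2$, then \eqref{eqn:dirx} applies to both sections. The function $f(y)=\sqrt{\log_2(1/y)}$ is convex on $(0,\frac12]$, so \eqref{eqn:twopt} is still valid, with $\Theta>0$. By \eqref{eqn:split} and Minkowski's inequality, $P_0(A)>2^{-k}\sqrt k$, a contradiction.

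If $k=1$, we use the Bellman function $B=B_{w_1}$ of \cite[\S2.1]{DIRX26}. It satisfies $B(\frac12)=\frac12$ and $P_0(S)\ge B(|S|)$ for all sets $S$. With $y=|A_0|\in(\frac12,1)$, the induction step of Kahn and Park \cite{KP20} gives
\[2P_0(A)\ge\max\Big(\sqrt{(2y-1)^2+B(y)^2},\ 2y-1+(\sqrt2-1)B(y)\Big)+B(1-y).\]
The estimates in \cite{DIRX26} show that the right side exceeds $1$. For $y\in(\frac12,\frac34]$ this is the content of the two strict bounds in \cite[\S3.5]{DIRX26}, which concern the first entry of the maximum. For $y\in[\frac34,1)$, the end of \cite[\S3.3]{DIRX26} shows that the expression with the second entry is concave in $y$, exceeds $1.01$ at $\frac34$, and equals $1$ at $1$. Thus $P_0(A)>\frac12$, again a contradiction. Theorem \ref{thm:main} is proved.

\section{Proofs of the applications}

\begin{proof}[Proof of Corollary \ref{cor:most}]
If $m$ is chosen uniformly, the digits of $m2^{-n}$ in positions $k+1,\dots,n$ are independent fair bits. By Hoeffding's inequality, $m2^{-n}$ fails to be $\eta$-regular with probability at most $\sum_{j>k}2e^{-\eta^2j/2}$.
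\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:second}]
Let $2^{-k}\le x<2^{1-k}$ and $\Delta=\sum_{j\ge k-1}d_j(x)\le2x$. Then $T_1(x)=(k-1)x+\Delta$. For $j\ge k-1$,
\[s_{z_j(x)}=\frac1{2\sqrt{k-1}}+O\big((j-k+2)k^{-3/2}\big).\]
Hence both $T_{1/2}(x)$ and $\sqrt{xT_1(x)}$ equal
\[x\sqrt{k-1}+\frac{\Delta}{2\sqrt{k-1}}+O(xk^{-3/2}).\]
By \eqref{eqn:mainall}, $0\le T_{1/2}(x)-\mathcal B_{1/2}(x)\le2x^{1+\eta}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nondiff}]
Let $k\ge2$ and choose $x$ uniformly in $[2^{-k},2^{1-k}]$, with digits $w_1,w_2,\dots$. With probability $1-O(e^{-\eta^2k/2})$, all the words $w_1\dots w_N$ with $N\ge k$ are $\eta$-regular. By \eqref{eqn:technical}, $\mathcal B_\beta=T_\beta$ at both endpoints of each corresponding interval $I_N$. The difference quotient over $I_N$ is then
\[\sum_{j<N}(-1)^{w_{j+1}}\big((z_j+1)^\beta-z_j^\beta\big).\]
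For $N\ge k$ these sums form a martingale whose increments have absolute value between $\beta(j+1)^{\beta-1}$ and $1$. Since $\beta\ge\frac12$, its quadratic variation is infinite, so it diverges almost surely. At a point with a finite derivative it would converge.
\end{proof}

\section{Failure of the lexicographic order}
We finish by proving Proposition \ref{prop:failure}. Let $l=N-k$ and $A=\{0^k\}\times S$, where $S\subset\{0,1\}^n$ has measure $1-2^{-l}$. Then $|A|=x$ and
\[\E\sqrt{h_A}=x\sqrt k+2^{-k}P_k(S).\]
The initial segment arises when $S$ is the complement of a subcube, and then $P_k(S)=s_kl\,2^{-l}$.

Instead, let $S$ lie between two concentric Hamming balls of consecutive radii. Then $h_S\le n$ is supported on two spheres. By the de Moivre--Laplace theorem, each has measure $(2I(2^{-l})+o(1))/\sqrt n$ as $n\to\infty$, where $I$ is the Gaussian isoperimetric profile. Since $I(2^{-l})=O(2^{-l}\sqrt l)$, for large $n$ we get
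\[P_k(S)\le\E\sqrt{h_S}\le C'2^{-l}\sqrt l\]
with an absolute constant $C'$. Therefore
\[T_{1/2}(x)-\mathcal B_{1/2}(x)\ge2^{-N}\big(s_kl-C'\sqrt l\big).\]
As $s_k\ge1/(3\sqrt k)$, the right side is at least $2^{-N}$ once $l/k$ exceeds a sufficiently large absolute constant.

\end{document}
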